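# A self-similar system of coalescing heavy diffusion particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coalescing Brownian particles which start from all points of the line, carry Lebesgue mass, and diffuse at rate $m^{-\alpha}$, where $m$ is the current mass. For every $\alpha>0$ we construct such a flow which is stationary in space, exactly self-similar and mixing. Its cluster sizes obey dynamic scaling almost surely, with a non-random profile. For $\alpha=1$ we obtain a modified Arratia flow on $[0,1]$ whose number of clusters is almost surely asymptotic to $ct^{-1/3}$ as $t\to0$, where $12^{-1/3}\le c\le 3^{-1/3}$. We also prove an exact formula for the mean lifetime of clusters, valid for every flow. Uniqueness in law is not proved.

*MSC 2020:* 60K35, 82C22, 60G18. *Keywords:* modified Arratia flow, coalescence, cluster–cluster aggregation, dynamic scaling.

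## 1. Introduction and statement of main results

This paper concerns Brownian particles on the line which merge on contact, add their masses, and slow down as they become heavier. A particle of mass $m$ has diffusion rate $m^{-\alpha}$. The case $\alpha=0$ is the Arratia flow [1]. The case $\alpha=1$ is the modified Arratia flow of Konarovskyi [10], which is a candidate for a Brownian motion on the Wasserstein space [12].

In physics the model is called one-dimensional diffusion-limited cluster–cluster aggregation. The central prediction about it is *dynamic scaling*: the clusters at time $t$ have size of order $t^{1/(2+\alpha)}$, and in this unit their statistics are non-random and independent of $t$. Simulations support the prediction [8]. For the mean-field Smoluchowski equation, self-similar solutions were constructed by Fournier and Laurençot [7] and by Escobedo, Mischler and Rodriguez Ricard [6]. Some spatial models can be treated because their intervals stay independent [3, 13], and the Arratia flow because each of its subsystems evolves autonomously.

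Neither simplification is available here. For $\alpha\ne0$ the known results give the order of magnitude. The mass of a tagged particle in the modified Arratia flow is $t^{1/3}$ up to logarithms [11]. For a lattice version, Berger, Procaccia and Sharon [2] prove the order $t^{1/(2+\alpha)}$, and obtain a scaling limit for $\alpha=0$. To our knowledge, the existence of a scaling state has not been established for any $\alpha>0$. We establish it for all of them.

Fix $\alpha>0$ and put $z=2+\alpha$. Let $J$ be $\mathbb R$ or $[0,1]$. A random element $y$ of the Skorohod space $D(J,C[0,\infty))$ is called an *$\alpha$-flow on $J$* if:

- **(C1)** each $y(u,\cdot)$ is a continuous square integrable martingale in the filtration generated by $y$;
- **(C2)** $y(u,0)=u$;
- **(C3)** $y(u,t)\le y(v,t)$ whenever $u<v$;
- **(C4)** $\langle y(u,\cdot)\rangle_t=\int_0^t m(u,s)^{-\alpha}ds$, where $m(u,s)=\mathrm{Leb}\{v:y(v,s)=y(u,s)\}$;
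- **(C5)** $\langle y(u,\cdot),y(v,\cdot)\rangle$ vanishes until the two paths meet;
- **(C6)** paths which have met stay together, and for $t>0$ the function $y(\cdot,t)$ takes finitely many values on bounded sets.

For $\alpha=1$ and $J=[0,1]$ these are the conditions of [10], where (C6) is deduced from the others. The level sets of $y(\cdot,t)$ are called *clusters*, and $\mathcal C_t$ denotes their collection. For $r\in(0,\infty]$, let $N_t(I,r)$ be the number of clusters which are contained in $I$ and have mass at most $r$.

**Theorem 1.1.** *For every $\alpha>0$ there are an $\alpha$-flow $y$ on $\mathbb R$ and a non-random integrable function $\varphi\ge0$ on $(0,\infty)$ with the following properties.*

*(i) The law of $y$ is invariant under the shifts $y\mapsto y(\cdot+h,\cdot)-h$, $h\in\mathbb R$, and the dilations $y\mapsto\lambda^{-1}y(\lambda\,\cdot,\lambda^z\,\cdot)$, $\lambda>0$.*

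*(ii) Both the shifts and the dilations are mixing.*

*(iii) For each bounded interval $I$, almost surely,*
$$\lim_{t\to0}t^{1/z}N_t(I,rt^{1/z})=|I|\int_0^r\varphi(m)\,dm,\qquad r\in(0,\infty].$$

*(iv) The function $\varphi$ and the constant $c_\alpha=\int_0^\infty\varphi(m)\,dm$ satisfy*
$$\int_0^\infty m\,\varphi(m)\,dm=1,\qquad \int_0^\infty\frac{\varphi(m)}{m^{1+\alpha}}\,dm=\frac1z,\qquad 2^{-1-\alpha}\le z\,c_\alpha^{\,z}\le1 .$$

The next theorem transfers this to the setting of [10].

**Theorem 1.2.** *Let $\alpha=1$ and let $\varphi$ be the function constructed in Theorem 1.1. There is a $1$-flow on $[0,1]$ such that, almost surely,*
$$\lim_{t\to0}t^{1/3}N_t([0,1],rt^{1/3})=\int_0^r\varphi(m)\,dm,\qquad r\in(0,\infty].$$
*In particular, its number of clusters is asymptotic to $c_1t^{-1/3}$, and $12^{-1/3}\le c_1\le3^{-1/3}$.*

The second identity in (iv) comes from a formula which all flows share.

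**Theorem 1.3.** *For every $\alpha$-flow on $J$ and every Borel function $f\ge0$,*
$$\mathbf E\int_0^\infty\sum_{[a,b)\in\mathcal C_t}f(a,b)\,dt=\iint_{a<b}(b-a)^\alpha f(a,b)\,da\,db,$$
*where $a$ and $b$ range over the interior of $J$.*

This formula resembles the constant flux relations for aggregation with a source [4]. For $\alpha=0$, the profile $\varphi(m)=\frac{m}{2\sqrt\pi}e^{-m^2/4}$ of the Arratia flow satisfies (iv).

Konarovskyi [10] conjectured that (C1)–(C5) determine the law of the flow. We do not settle this conjecture. In particular, we do not show that $\varphi$ is unique, or that the lattice approximations of [10] converge to our flow. If the conjecture is true, then Theorem 1.2 describes the flow of [10].

The main difficulty is to make the profile non-random. Averaging a given flow over dilations yields, at best, a self-similar law. That law could describe a system which oscillates in $\log t$ with a random phase, and then (iii) would fail. The Schauder–Tychonoff argument used for kinetic equations in [6] has the same defect here, because mixing laws do not form a convex set.

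We therefore apply the fixed point theorem to a nonlinear map. It cuts the line at the points of a sparse Poisson process, fills the pieces with independent samples, runs the dynamics, and rescales. Rescaling shrinks distances geometrically, while the dynamics spreads dependence only locally. Hence the fixed points are mixing, at a rate which does not depend on the density of the cuts. The cuts can then be removed.

The estimate which makes this work is Lemma 2.2. Comparisons with finite systems were made in [5, 9] for unit masses started from $\mathbb Z$. We need one that allows arbitrarily small masses and distances, and we prove it by a different argument.

Section 2 contains the construction and the proof of (i)–(iii). Theorem 1.3 and (iv) are proved in Section 3, and Theorem 1.2 in Section 4. Constants may depend on $\alpha$ and change from line to line.

## 2. Construction of the system

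### 2.1. A discrete system of particles

In this section $J$ is $\mathbb R$ or a bounded open interval. A *configuration* on $J$ is a measure $\mu=\sum_c g_c\delta_c$, $g_c>0$, with finitely many atoms in each bounded subset of $J$. The atoms cut $J$ into intervals, called clusters; an atom belongs to the cluster on its right. The mass of a cluster is its length, and $\infty^{-\alpha}=0$.

We call $g_c$ the *gap* at $c$. It is the distance between the two particles whose clusters touch at $c$. Thus the configuration of a flow at time $t>0$ is given by $\mu_t(u,v]=y(v,t)-y(u,t)$.

**Definition 2.1.** A *system on $J$ started from $\mu$* is a family of continuous processes $x(u,\cdot)$, $u\in J$, with $x(u,0)=0$, such that:

- **(F1)** the formula $\mu_t(u,v]=\mu(u,v]+x(v,t)-x(u,t)$ defines configurations whose sets of atoms decrease in $t$;
- **(F2)** the $x(u,\cdot)$ are local martingales in a filtration for which $\mu$ is $\mathcal F_0$-measurable, and
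$$d\langle x(u,\cdot),x(v,\cdot)\rangle_t=m(u,t)^{-\alpha}\,\mathbb I\{u,v\text{ lie in one cluster of }\mu_t\}\,dt,$$
where $m(u,t)$ is the mass of the cluster of $u$.

We call $x(u,t)$ the displacement of $u$. Masses increase in time. So, given $\mu$, each displacement has a bounded diffusion rate and is a martingale with all moments.

On a bounded interval the system exists and is unique in law, as one sees by applying Lévy's theorem between successive collisions (see also [9, 11]). The same argument shows that two finite systems in one filtration, with vanishing cross variations, are independent given their initial configurations.

Put $g_c(t)=\mu_t\{c\}$. By (F2), for $a<b$,
$$
\begin{aligned}
d\langle g_c\rangle_t&=\big(m(c-,t)^{-\alpha}+m(c,t)^{-\alpha}\big)\,\mathbb I\{g_c(t)>0\}\,dt,\\
d\langle g_a,g_b\rangle_t&=-(b-a)^{-\alpha}\,\mathbb I\{[a,b)\in\mathcal C_t\}\,dt .
\end{aligned}\tag{2.1}
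$$

**Lemma 2.1.** *Let $a<b$ be atoms of a non-random initial configuration. Then*
$$\mathbf E\,g_a(t)g_b(t)+(b-a)^{-\alpha}\,\mathbf E\int_0^t\mathbb I\{[a,b)\in\mathcal C_s\}\,ds=g_ag_b,$$
*and $\mathbf E\,g_a(t)g_b(t)\to0$ as $t\to\infty$.*

*Proof.* The identity follows from (2.1) and Itô's formula. For the limit, set
$$G_t=\mu_t[a,b],\qquad \Pi_t=\sum_{a\le c<c'\le b}g_c(t)g_{c'}(t).$$
Let $\tau$ be the time at which $\Pi$ is absorbed at zero. Before $\tau$ there is a cluster inside $[a,b)$, so the drift of $\Pi$ is at most $-k$, where $k=(b-a)^{-\alpha}$. Hence $\mathbf E\tau<\infty$.

Let $K=m(a-,0)^{-\alpha}+m(b,0)^{-\alpha}$. We have $d\langle g_c,G\rangle\ge0$ for $c\in[a,b]$, and the sum of these terms is $d\langle G\rangle\le K\,dt$. Therefore
$$d\langle\Pi,G\rangle=\sum_c(G-g_c)\,d\langle g_c,G\rangle\le KG\,dt .$$
Choose $\delta\in(0,1]$ with $\delta K\le k$. Before $\tau$ the drift of $\Pi G^\delta$ is at most $G^\delta(\delta K-k)\le0$, so $\Pi G^\delta$ is a supermartingale. Since $\Pi\le G^2$, the family $(\Pi_t)$ is bounded in $L^{1+\delta/2}$. It tends to zero almost surely, and hence in $L^1$. Finally, $g_a(t)g_b(t)\le\Pi_t$. ∎

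### 2.2. Comparison with a finite system

Fix $T>0$, a bounded interval $I=(p,q)\subset J$, and points $p<p'<q'<q$. For an atom $c\in I$, let $a_c$ be the sum of $m^{-\alpha}$ over the two clusters of $\mu|_I$ adjacent to $c$. For a set $G$ of atoms in $I$ put
$$S(G)=\sum_{c\in G}g_c,\qquad Q(G)=\sum_{c\in G}(g_c^2+Ta_c),\qquad e(G)=\frac{\sqrt{Q(G)}}{S(G)},$$
with $e(\emptyset)=\infty$. Define
$$\varepsilon=1\wedge13\Big(\min_{G\subset(p,p')}e(G)+\min_{G\subset(q',q)}e(G)\Big).\tag{2.2}$$
This number depends on $\mu$ only through $\mu|_I$. We say that two systems *agree* on a set of labels if each label in the set has the same displacement and the same cluster in both.

**Lemma 2.2.** *Any system $x$ on $J$ started from a non-random $\mu$ can be coupled with the system $x'$ on $I$ started from $\mu|_I$ so that, with probability at least $1-\varepsilon$, they agree on $[p',q']$ throughout $[0,T]$. For two disjoint intervals this can be done simultaneously, with independent finite systems.*

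*Proof.* We may assume that $\varepsilon<1$. We construct $x'$ together with two fronts $L_t$ and $R_t$, which start at the first and the last atom in $I$.

The clusters of $x'$ in $[L_t,R_t)$ copy the increments of $x$. Its other clusters are driven by new independent Wiener processes. When the gap at $L_t$ closes in at least one system, $L$ jumps to the next atom on its right which is present in both systems, or to $q$ if there is none. The front $R$ moves symmetrically. At the first time $\zeta$ when $L\ge p'$ or $R\le q'$, we stop the fronts and drive all clusters of $x'$ by the new Wiener processes.

This construction has finitely many steps, and $x'$ is a system on $I$. Before $\zeta$, the two systems agree on $[L_t,R_t)\supset[p',q']$. For disjoint intervals the copied clusters are distinct, so the two finite systems have zero cross variations and are independent.

Let $\zeta'=\zeta\wedge T$ and let $G\subset(p,p')$ be a set of atoms with $e(G)\le1$. By symmetry it suffices to show that $\mathbf P\{L_{\zeta'}\ge p'\}\le13e(G)$.

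Let $G'$ be the set of those $c\in G$ which $L$ visits by time $\zeta'$. For $c\in G'$ let $\theta_c$ be the time of arrival. At that time the gap at $c$ has the same value $h_c>0$ in both systems. Put
$$s_c=\frac{h_c^2}{4a_c}\wedge T .$$
In each system the diffusion rate of this gap is at most $a_c$. By Doob's inequality, it stays positive in both systems during $[\theta_c,\theta_c+s_c]$ with conditional probability at least $1-2a_cs_c/h_c^2\ge\frac12$.

The front cannot leave $c$ while both gaps at $c$ are positive. So the time intervals for which this event occurs are disjoint, and they lie in $[0,2T]$. It follows that
$$\mathbf E\sum_{c\in G'}s_c\le4T .$$
Next, $h_c^2\le(s_c/T)(4Ta_c+h_c^2)$, and optional stopping gives $\mathbf E[h_c^2;\,c\in G']\le g_c^2+Ta_c$. By the Cauchy–Schwarz inequality,
$$\mathbf E\sum_{c\in G'}h_c\le2\sqrt{5Q(G)}.\tag{2.3}$$

In the system $x$, consider
$$M=\sum_{c\in G}g_c(\zeta'),\qquad M'=\sum_{c\in G'}g_c(\zeta').$$
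The front skips only closed gaps, so $M=M'$ on $\{L_{\zeta'}\ge p'\}$. By optional stopping, $\mathbf EM'$ equals the left side of (2.3), and $\mathbf EM=S(G)$. The cross terms in (2.1) are non-positive, so $\operatorname{Var}M\le Q(G)$. Consequently,
$$\mathbf P\{L_{\zeta'}\ge p'\}\le\mathbf P\{M<\tfrac12S(G)\}+\mathbf P\{M'\ge\tfrac12S(G)\}\le4e(G)^2+4\sqrt5\,e(G)\le13e(G).\qquad∎$$

### 2.3. Stationary initial configurations

Let $\mu$ be a stationary random configuration on $\mathbb R$ with law $\nu$. For an atom $c$, let $\ell_c$ be the mass of the cluster that starts at $c$. Define
$$V(\nu)=\mathbf E\sum_{c\in[0,1)}g_c^2,\qquad H_p(\nu)=\mathbf E\sum_{c\in[0,1)}\ell_c^{-p},\qquad\beta=\alpha\wedge\tfrac12 .$$
Let $\mathcal K(B)$ be the set of stationary laws such that:

- **(K1)** $\mathbf E\mu(du)=du$;
- **(K2)** $\mathbf E\sum_{a<b}g_ag_bf(a,b)\le\iint_{a<b}f(a,b)\,da\,db$ for all Borel $f\ge0$;
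- **(K3)** $V(\nu)\le B$ and $H_\beta(\nu)\le B$.

Put $\mathcal K=\bigcup_B\mathcal K(B)$. For $\nu\in\mathcal K(B)$ the atoms have intensity at most $B+1$, and for every interval $I$,
$$\operatorname{Var}\mu(I)\le V(\nu)|I|.\tag{2.4}$$
In particular, all clusters are almost surely bounded. We give measures the vague topology and their laws the weak topology.

**Lemma 2.3.** *For $B\ge2$ the set $\mathcal K(B)$ is non-empty, convex and compact. Every sequence in it has a subsequence which can be realized by configurations $\mu^j$ with the following almost sure property. On each interval $(-n,n)$, for large $j$,*
$$\mu^j=\sum_{k=1}^Ng_k^j\delta_{c_k^j},$$
*where $N$ does not depend on $j$, the $c_k^j$ converge to distinct points of $(-n,n)$, and the $g_k^j$ converge in $[0,\infty)$.*

*Proof.* The conditions are linear in $\nu$. They hold for the unit rate Poisson process with unit gaps, since $\Gamma(1-\beta)<2$.

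Let $\Sigma$ be the counting measure of the atoms. The pairs $(\mu,\Sigma)$ have bounded intensities, so their laws are tight. By Skorohod's theorem we may assume that a subsequence converges almost surely.

The probability that $(-n,n)$ contains two atoms at distance less than $\rho$ is at most $2nB\rho^\beta$. Hence the limit of the counting measures is simple. It is stationary, so it does not charge the integers. This gives the stated form of the convergence.

Conditions (K2) and (K3) pass to the limit by Fatou's lemma; note that the loss of an atom can only increase masses. Condition (K1) passes to the limit by (2.4). ∎

**Lemma 2.4.** *Let $\gamma=\beta/(4+4\alpha)$. If $\mu$ has its law in $\mathcal K(B)$ and $p'-p=q-q'=D$, then the number (2.2) satisfies $\mathbf E\varepsilon\le C(B,T)D^{-\gamma}$.*

*Proof.* We may assume that $D\ge4$. Put $\rho=D^{-1/(2+2\alpha)}$. Let $G$ consist of the atoms in $(p+1,p')$ whose distance to every other atom is at least $\rho$. There are at most $D/\rho$ of them, and $a_c\le2\rho^{-\alpha}$ for each. Thus $\mathbf EQ(G)\le(B+2T)D^{3/2}$.

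The remaining atoms in $(p+1,p')$ have intensity at most $2B\rho^\beta$. By the Cauchy–Schwarz inequality, the sum of their gaps has mean at most $\sqrt2BD\rho^{\beta/2}$. Together with (2.4), this gives
$$\mathbf P\{S(G)<D/4\}\le CD^{-1}+C\rho^{\beta/2}\le CD^{-\gamma}.$$
Hence $\mathbf E[e(G)\wedge1]\le CD^{-\gamma}+CD^{-1/4}$. The interval $(q',q)$ is treated in the same way. ∎

**Proposition 2.1.** *For $\nu\in\mathcal K$ there is a system on $\mathbb R$ with initial law $\nu$, and it is unique in law. The laws $P_t\nu$ of $\mu_t$ define a semigroup on $\mathcal K$, and $(t,\nu)\mapsto P_t\nu$ is continuous on $[0,\infty)\times\mathcal K(B)$. Moreover,*
$$V(P_t\nu)=V(\nu)+2\int_0^tH_\alpha(P_s\nu)\,ds\le V(\nu)+2(1+t),\tag{2.5}$$
$$H_\beta(P_t\nu)\le1+H_\alpha(P_t\nu)\le2+1/t.\tag{2.6}$$

*Proof.* Let $x^n$ be the system on $(-n,n)$ started from the restriction of $\mu$. For fixed $k$, record $\mu$ together with the displacements and clusters of the labels in $[-k,k]$ during $[0,k]$. By Lemmas 2.2 and 2.4, the laws of these records form a Cauchy sequence in total variation. The same lemmas show that the record of any system on $\mathbb R$ has the limit law. This proves uniqueness.

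The limit laws are consistent in $k$ and define a family $x$ which satisfies (F1). The recorded clusters are bounded, so they are the actual clusters of $x$. Along a subsequence, the conditional laws of the records given $\mu$ also converge in total variation. Given $\mu$, the processes $x^n(u,\cdot)$ and their products compensated as in (F2) are martingales. They are functions of the records, and their moments are bounded uniformly in large $n$. Hence (F2) holds for $x$.

By uniqueness, $P_t\nu$ is stationary. It satisfies (K1) because gaps are martingales, and (K2) by Lemma 2.1.

Sum the identity of Lemma 2.1 over $a\in[0,1)$ and $b\in(a,a+1]$, and use (K2). This shows that clusters of mass at most $1$ contribute at most $1$ to $\int_0^\infty H_\alpha(P_s\nu)\,ds$. Heavier clusters contribute at most $1$ to any $H_p$. Thus
$$\int_0^tH_\alpha(P_s\nu)\,ds\le1+t .$$
Each $H_p(P_t\nu)$ is non-increasing in $t$, which gives (2.6). Formula (2.5) follows from (2.1), since by stationarity clusters may be counted by either endpoint. So $P_t\nu\in\mathcal K$, and uniqueness gives the semigroup property.

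Finally, the approximation by $x^n$ is uniform over $\mathcal K(B)$ and bounded time intervals. For fixed $n$, continuity follows from Lemmas 2.3 and A.1. ∎

### 2.4. A mixing fixed point

Let $S_\lambda\nu$ be the law of the configuration $A\mapsto\lambda^{-1}\mu(\lambda A)$. If $x$ is a system, then so is $\lambda^{-1}x(\lambda\,\cdot,\lambda^z\,\cdot)$. Hence $S_\lambda P_{\lambda^zt}=P_tS_\lambda$, and the maps
$$R_\lambda=S_\lambda P_{\lambda^z-1},\qquad\lambda\ge1,$$
satisfy $R_\lambda R_{\lambda'}=R_{\lambda\lambda'}$.

We have $V(S_\lambda\nu)=V(\nu)/\lambda$ and $H_p(S_\lambda\nu)=\lambda^{1+p}H_p(\nu)$. For $\lambda>1$ put
$$B_\lambda=\max\Big\{\frac{2\lambda^z}{\lambda-1},\ \lambda^2\Big(2+\frac1{\lambda^z-1}\Big)\Big\}.$$
By (2.5), $V(R_\lambda\nu)\le(V(\nu)+2\lambda^z)/\lambda$. Together with (2.6), this shows that for $\nu\in\mathcal K$,
$$V(\nu)\le B_\lambda\ \text{ or }\ R_\lambda\nu=\nu\quad\Longrightarrow\quad R_\lambda\nu\in\mathcal K(B_\lambda).\tag{2.7}$$

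For $\kappa\in[0,1]$ we define a law $\Theta_\kappa\nu$ as follows. Cut $\mathbb R$ at the points of a Poisson process of rate $\kappa$. On each piece take the restriction of a new independent sample from $\nu$. In particular, $\Theta_0\nu=\nu$.

**Lemma 2.5.** *There is $B'=B'(B)$ such that $(\kappa,\nu)\mapsto\Theta_\kappa\nu$ maps $[0,1]\times\mathcal K(B)$ continuously into $\mathcal K(B')$. Moreover, $V(\Theta_\kappa\nu)=V(\nu)$.*

*Proof.* The new law is stationary. Condition on the cuts. Then (K1) and the value of $V$ are clearly preserved. Inequality (K2) holds for pairs in one piece, and holds with equality for pairs in different pieces.

Clusters with both ends in one piece contribute at most $B$ to $H_\beta$, and clusters longer than $1$ contribute at most $1$. The ends of any other cluster are atoms of independent samples. These clusters contribute at most $(B+1)^2\int_0^1r^{-\beta}dr$.

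Continuity holds because a bounded interval meets finitely many pieces, and laws in $\mathcal K$ have no fixed atoms. ∎

Define the mixing coefficient
$$b_\nu(D)=\sup d_{TV}\big(\mathrm{Law}(\mu|_{I_1},\mu|_{I_2}),\ \mathrm{Law}(\mu|_{I_1})\otimes\mathrm{Law}(\mu|_{I_2})\big),$$
where the supremum is over bounded open intervals at distance at least $D$. There are no fixed atoms, and total variation is weakly lower semicontinuous. So $b_\nu(D)$ is lower semicontinuous in $\nu\in\mathcal K$.

**Lemma 2.6.** *For $\nu\in\mathcal K(B)$, $\lambda>1$ and $D>0$,*
$$b_{\Theta_\kappa\nu}(D)\le e^{-\kappa D}b_\nu(D),\qquad b_{R_\lambda\nu}(D)\le b_\nu(\sqrt\lambda\,D)+C(B,\lambda)D^{-\gamma}.$$

*Proof.* For the first bound, condition on the cuts inside $I_1$ and inside $I_2$. These two sets of cuts are independent, and each determines the conditional law of the restriction to its own interval.

If there is a cut between the intervals, the two restrictions are conditionally independent. The opposite event has probability at most $e^{-\kappa D}$. On it exactly one sample is shared, and the joint law is within $b_\nu(D)$ of the product. Averaging gives the bound.

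For the second bound, take two intervals at distance at least $\lambda D$. Enlarge each by $(\lambda-\sqrt\lambda)D/2$ on both sides. The enlarged intervals are at distance at least $\sqrt\lambda D$.

The finite systems on the enlarged intervals are independent given $\mu$. So their joint law is within $b_\nu(\sqrt\lambda D)$ of the product of its marginals. By Lemmas 2.2 and 2.4, they agree with the infinite system on the original intervals up to time $\lambda^z-1$, except with probability $CD^{-\gamma}$. It remains to apply $S_\lambda$. ∎

**Proposition 2.2.** *There is $\nu\in\mathcal K$ such that $R_\lambda\nu=\nu$ for all $\lambda\ge1$, and $b_\nu(D)\le CD^{-\gamma}$ for all $D>0$.*

*Proof.* Fix $\lambda>1$ and $\kappa\in(0,1]$. By (2.7), Lemma 2.5 and Proposition 2.1, the map $R_\lambda\Theta_\kappa$ sends $\mathcal K(B_\lambda)$ continuously into itself. This set is a non-empty compact convex subset of the locally convex space of finite signed measures with the weak topology. By the Schauder–Tychonoff theorem the map has a fixed point $\nu^{\lambda,\kappa}$.

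By Lemma 2.6, the mixing coefficient of this fixed point satisfies
$$b(D)\le e^{-\kappa D}\,b(\sqrt\lambda\,D)+C_\lambda D^{-\gamma},$$
where $C_\lambda$ does not depend on $\kappa$. Iterating, and using $b\le1$ and $\kappa>0$, we get
$$b(D)\le\frac{C_\lambda}{1-\lambda^{-\gamma/2}}\,D^{-\gamma}.\tag{2.8}$$
Let $\nu^\lambda$ be a limit point of $\nu^{\lambda,\kappa}$ as $\kappa\to0$. By continuity $R_\lambda\nu^\lambda=\nu^\lambda$, and by lower semicontinuity $\nu^\lambda$ satisfies (2.8).

Now take $\lambda_j=2^{2^{-j}}$. Each $\nu^{\lambda_j}$ is fixed by $R_2$, so it belongs to $\mathcal K(B_2)$ by (2.7). Lemma 2.6 gives
$$b(D)\le b(\sqrt2D)+CD^{-\gamma}$$
for its mixing coefficient, with $C$ independent of $j$. We know from (2.8) that $b(D)\to0$ as $D\to\infty$. So iteration yields $b(D)\le CD^{-\gamma}$ uniformly in $j$.

A limit point $\nu$ of $\nu^{\lambda_j}$ satisfies the same bound. It is fixed by $R_\lambda$ whenever $\log_2\lambda$ is a positive dyadic rational, and by continuity for all $\lambda\ge1$. ∎

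### 2.5. Extension to $t=0$ and verification of (i) and (ii)

From now on $\nu$ is the law from Proposition 2.2. For $\mu$ with this law put
$$\Phi(A)=\mathbf E\sum_{c\in[0,1)}\mathbb I\{\ell_c\in A\}.$$
This is a finite measure. Gaps are positive, so (K2) shows that $\Phi$ vanishes on Lebesgue null sets. Let $\varphi$ be its density. By stationarity, the mass of the cluster of a given label has density $m\varphi(m)$. In particular,
$$\int m\,\varphi(m)\,dm=1,\qquad\int m^{-\alpha}\varphi(m)\,dm=H_\alpha(\nu)<\infty,\tag{2.9}$$
where finiteness follows from (2.6) and $\nu=R_2\nu$.

The laws $\nu_t=S_{t^{-1/z}}\nu$ satisfy $P_{t-s}\nu_s=\nu_t$ for $0<s<t$. By Kolmogorov's theorem there are configurations $(\mu_t)_{t>0}$ and additive increments $x(u;s,t)$ which, after each time $s>0$, form a system with initial law $\nu_s$. By scaling and (2.9),
$$\mathbf E\,m(u,t)^{-\alpha}=t^{-\alpha/z}\int m^{1-\alpha}\varphi(m)\,dm=Ct^{-\alpha/z}.$$
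This is integrable at $t=0$. Hence, as $s\to0$, the martingales $x(u;s,s\vee\cdot)$ converge in $L^2$, uniformly on compact time intervals.

Let $y(0,\cdot)$ be the limit for $u=0$. For $t>0$ define $y(\cdot,t)$ by $y(v,t)-y(u,t)=\mu_t(u,v]$, and put $y(u,0)=u$. Then $y(u,t)-y(u,s)=x(u;s,t)$. By (2.4) and $V(\nu_s)=s^{1/z}V(\nu)$, we have $y(u,s)\to u$ in $L^2$. Thus each $y(u,\cdot)$ is a continuous square integrable martingale, and (C1)–(C6) hold.

Monotonicity, and continuity at $t=0$ for rational $u$, show that $y(u,s)\to u$ locally uniformly in $u$, almost surely. So $y$ is a locally uniform limit of the step functions $u\mapsto y(u,s\vee\cdot)$, and it belongs to $D(\mathbb R,C[0,\infty))$. Property (i) follows from the definition of $\nu_t$ and the uniqueness in Proposition 2.1.

To prove (ii), consider bounded functions of the configurations and increments in a bounded set of labels during a time interval $[s,T]$, $s>0$. Such functions are dense in $L^2$. The second part of the proof of Lemma 2.6 shows that the covariance of two of them tends to zero when one is shifted to infinity. So the shifts are mixing.

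For the dilations we use the classical argument of Mautner. Let $U_h$ and $W_\lambda$ be the unitary operators induced by shifts and dilations, and put $A_h=h^{-1}\int_0^hU_v\,dv$. Then $U_hW_\lambda=W_\lambda U_{h/\lambda}$. If $F,F'\in L^2$ and $\mathbf EF=0$, the mean ergodic theorem gives
$$(W_\lambda F,A_h^*F')=(W_\lambda A_{h/\lambda}F,F')\to0,\qquad\lambda\to0 .$$
Since $A_h^*F'\to F'$ as $h\to0$, we get $(W_\lambda F,F')\to0$. The case $\lambda\to\infty$ follows by taking adjoints.

### 2.6. Verification of (iii)

Fix $r\in(0,\infty]$. Let $\xi_k$ be the number of atoms $c\in[k,k+1)$ of $\mu_1$ with $\ell_c\le r$. It depends only on the restriction of $\mu_1$ to a neighbourhood of $k$ of fixed size. By Jensen's inequality,
$$(\xi_k-1)_+^{1+\alpha}\le\sum_{c\in[k,k+1)}\ell_c^{-\alpha},$$
so $\xi_k\in L^{1+\alpha}$ by (2.9).

Truncation at level $K$ changes $\xi_k$ by at most $CK^{-\alpha}$ in $L^1$. By Proposition 2.2, the average of $n$ consecutive truncated variables has variance at most $C_rK^2n^{-\gamma}$. Take $K=n^{\gamma/4}$ and rescale. We obtain $\delta>0$ such that
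$$\mathbf E\,\Big|t^{1/z}N_t(I,rt^{1/z})-|I|\,\Phi(0,r]\Big|\le Ct^\delta,\qquad t\le1.\tag{2.10}$$
Here $C$ depends on $r$ and on upper and lower bounds for $|I|$.

By the Borel–Cantelli lemma, the convergence in (iii) holds along $t=\vartheta^n$, simultaneously for all rational $\vartheta\in(0,1)$, all rational $r$, and $r=\infty$. The function $N_t(I,r)$ is non-increasing in $t$ and non-decreasing in $r$, and $\Phi$ has no atoms. Letting $\vartheta\to1$ proves (iii).

## 3. The mean lifetime of clusters

*Proof of Theorem 1.3.* Let $A$ and $A'$ be disjoint bounded intervals of the form $(u,v]$ in the interior of $J$, with $A$ to the left of $A'$. After time $s>0$ the flow is a system in the sense of Definition 2.1. Condition on $\mu_s$, let $t\to\infty$ in Lemma 2.1, and sum over the atoms. This gives
$$\mathbf E\int_s^\infty\sum_{[a,b)\in\mathcal C_t}(b-a)^{-\alpha}\,\mathbb I\{a\in A,\ b\in A'\}\,dt=\mathbf E\,\mu_s(A)\mu_s(A').$$
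By (C1) and (C2), $\mu_s(A)\to|A|$ and $\mu_s(A')\to|A'|$ in $L^2$ as $s\to0$. So the theorem holds for $f=(b-a)^{-\alpha}\mathbb I_{A\times A'}$. These rectangles form a generating $\pi$-system, and countably many of them cover $\{a<b\}$. The general case follows. ∎

*Proof of Theorem 1.1(iv).* The first identity is contained in (2.9). Apply Theorem 1.3 with $f=\mathbb I\{0\le a<1,\ b-a\le1\}$. By self-similarity and Fubini's theorem,
$$\frac1{1+\alpha}=\int_0^\infty t^{-1/z}\,\Phi(0,t^{-1/z}]\,dt=\frac z{1+\alpha}\int m^{-1-\alpha}\varphi(m)\,dm .$$
This is the second identity.

The probability density $\varphi/c_\alpha$ has mean $1/c_\alpha$. So Jensen's inequality and the second identity give $1/z\ge c_\alpha^z$.

For the lower bound, differentiate $V(\nu_t)=t^{1/z}V(\nu)$ at $t=1$ and use (2.5). This gives $V(\nu)=2zH_\alpha(\nu)$. By (K1) and the Cauchy–Schwarz inequality, $1\le c_\alpha V(\nu)$. Hölder's inequality and the second identity give $H_\alpha(\nu)\le c_\alpha^{1/(1+\alpha)}z^{-\alpha/(1+\alpha)}$. Together these yield
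$$1\le2\,(z\,c_\alpha^z)^{1/(1+\alpha)}.$$
The proof of Theorem 1.1 is complete. ∎

## 4. The flow on the unit interval

In this section $\alpha=1$, and $\mu_t$ is the configuration of the flow of Theorem 1.1. For $k\ge3$ put
$$t_k=8^{-k},\qquad I_k=(2^{-k/2},\,1-2^{-k/2}).$$

**Lemma 4.1.** *There are configurations $(\eta_t)_{t>0}$ on $(0,1)$ and additive increments $x(u;s,t)$ which form a system after each time $s>0$, such that $\mathbf E\eta_t(du)\le du$ and*
$$d_{TV}\big(\mathrm{Law}(\eta_t|_{I_k}),\mathrm{Law}(\mu_t|_{I_k})\big)\le C2^{-\gamma k/2},\qquad t_{k+1}\le t\le t_k.\tag{4.1}$$

*Proof.* Let $\eta^n$ be the system on $(0,1)$ started at time $t_n$ from $\mu_{t_n}|_{(0,1)}$. For $k\le n$, let $d_k$ be the distance in (4.1) for $\eta^n$ at time $t_k$. Then $d_n=0$.

To pass from $t_{k+1}$ to $t_k$, couple the two restrictions to $I_{k+1}$ maximally. When they coincide, compare both evolutions with the finite system on $I_{k+1}$ by Lemma 2.2. After rescaling lengths by $2^{k+1}$, Lemma 2.4 applies to the law $\nu$ with $T=7$ and $D=(2-\sqrt2)2^{k/2}$. Hence
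$$d_k\le d_{k+1}+C2^{-\gamma k/2},$$
and the same bound holds for the distance at all times in $[t_{k+1},t_k]$. Summation gives (4.1) for $\eta^n$, uniformly in $n>k$.

Next fix $k$ and let $n>k$. Consider the sum of $1/m$ over the clusters of $\eta^n_t$ which do not touch $0$ or $1$. It is non-increasing in $t$. By Lemma 2.1 and (K2), its time integral has mean at most $1/2$. So at time $t_k$ its mean is at most $1/t_k$. This controls both the number of atoms and the distances between them.

The process $\eta^n_t(0,\rho]$ is a non-negative martingale with mean $\rho$. While it is positive, its diffusion rate is at least $1$. Comparison with a Wiener process gives
$$\mathbf P\{\eta^n_{t_k}(0,\rho]>0\}\le\rho/\sqrt{t_k-t_n}.$$
The same holds near $1$. Finally, the total gap has mean $1$.

Thus the lists of atoms and gaps of $\eta^n_{t_k}$ are tight in
$$\bigsqcup_N\{0<c_1<\dots<c_N<1\}\times[0,\infty)^N .$$
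Choose a subsequence along which their laws converge for every $k$. By Lemma A.1, the limit laws of the configurations are consistent with the dynamics, and Kolmogorov's theorem gives the process. The bound on $\mathbf E\eta_t$ and (4.1) pass to the limit by lower semicontinuity. ∎

*Proof of Theorem 1.2.* The process $\eta_t(0,u]$, $t>0$, is a non-negative martingale, so it converges almost surely and in $L^1$ as $t\to0$. The limit is $u$, by (4.1), (2.4) and the bound $\mathbf E\eta_t((0,1)\setminus I_k)\le2^{1-k/2}$.

Since $\alpha=1$, the martingale $\int_0^1x(u;s,t)\,du$ has quadratic variation $t-s$. These integrals are therefore the increments of a Wiener process $w$ with $w(0)=0$. Put $Y(u,0)=u$ and
$$Y(u,t)=\tfrac12+w(t)+\eta_t(0,u]-\int_0^1\eta_t(0,v]\,dv,\qquad t>0 .$$
Then $Y(u,\cdot)$ is a continuous martingale with increments $x(u;s,t)$; the labels $0$ and $1$ follow the two extreme clusters. As in Section 2.5, $Y$ lies in the Skorohod space and satisfies (C2)–(C6).

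By [10, Section 2.5], if a family of continuous martingales in this space satisfies (C2)–(C5) with $\alpha=1$, then its members are square integrable. So $Y$ is a $1$-flow on $[0,1]$.

Let $t\in[t_{k+1},t_k]$ and $\ell=t^{1/3}$. Consider the clusters $[a,b)$ of $Y$ with interior endpoints, $a\notin I_k$ and $b-a\le\ell$. Their number is non-increasing in time. By Theorem 1.3, its mean at time $t$ is at most
$$2^{-k/2}\ell^2/t=2^{-k/2}/\ell .$$
The number of other clusters not contained in $I_k$ is at most $2^{1-k/2}/\ell+C$. So the clusters not contained in $I_k$ contribute at most $C\sqrt\ell$ in mean to $\ell N_t([0,1],r\ell)$.

For the clusters inside $I_k$ we use (4.1) and (2.10). It follows that there is $\delta'>0$ such that, for every $r\in(0,\infty]$ and $\epsilon>0$, the flow $Y$ satisfies
$$\mathbf P\Big\{\big|t^{1/3}N_t([0,1],rt^{1/3})-\Phi(0,r]\big|>\epsilon\Big\}\le C(r,\epsilon)\,t^{\delta'} .$$
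The Borel–Cantelli and monotonicity argument of Section 2.6 now gives the almost sure limit. The bounds on $c_1$ are those of Theorem 1.1(iv). ∎

## Appendix A. Continuity of finite systems

**Lemma A.1.** *Let $J$ be bounded, let $c_1<\dots<c_N$ be points of $J$, and let $g\in[0,\infty)^N$. For the system started from $\sum_kg_k\delta_{c_k}$, the law of $(\mu_t\{c_k\})_{k\le N}$ in $C([0,\infty),\mathbb R^N)$ depends continuously on $(c,g)$.*

*Proof.* We use induction on $N$; the case $N=0$ is trivial. Let $m_0,\dots,m_N$ be the lengths of the intervals cut out by the points $c_k$, and let $w_0,\dots,w_N$ be independent Wiener processes. Let the gaps evolve as
$$g_k+m_k^{-\alpha/2}w_k(t)-m_{k-1}^{-\alpha/2}w_{k-1}(t)$$
until the first time $\theta\ge0$ when one of them is zero. Then delete one point with zero gap and continue with the system on the remaining $N-1$ points. The resulting law is the one in the statement, whichever zero gap is deleted.

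Let the parameters converge, keeping the $w_k$ fixed. The displayed paths converge locally uniformly. Each limit path is a non-degenerate Brownian motion, so it takes negative values immediately after its first zero. Hence the times $\theta$, and the paths stopped at $\theta$, converge almost surely.

Condition on the $w_k$. Every subsequence has a further subsequence along which the deleted index is constant. The gap with this index also vanishes at time $\theta$ in the limit. By the induction hypothesis, the conditional laws of the continuations converge to that of the limit system. Dominated convergence completes the proof. ∎
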